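\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title[Topological Tverberg Counterexamples via Lifting]
{Counterexamples to the Topological Tverberg Conjecture without the Whitney Trick, via Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the Topological Tverberg Conjecture fails for every $r$ that is not a prime power. We add one coordinate to a generic affine map, and construct this coordinate by counting degrees of maps between spheres. No Whitney trick and no equivariant obstruction theory is needed. The same argument yields counterexamples in dimension~$2r$ in which all coordinates but one are affine.
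\end{abstract}

\maketitle

\section{Introduction}

A continuous map from a finite simplicial complex to $\R^d$ is an \emph{almost $r$-embedding} if no $r$ pairwise disjoint faces have a common point in their images. According to the \emph{Topological Tverberg Conjecture}, the simplex $\Delta_N$ of dimension $N=(r-1)(d+1)$ has no almost $r$-embedding in~$\R^d$. This is a theorem of B\'ar\'any, Shlosman \& Sz\H{u}cs~\cite{BSS} when $r$ is prime, and of \"Ozaydin~\cite{Oz} when $r$ is a prime power.

For all other $r$ the conjecture was disproved in 2015. Frick~\cite{Frick} and Blagojevi\'c, Frick \& Ziegler \cite[Thms.\,4.1, 4.2]{BFZ} obtained, for every $k\ge3$, almost $r$-embeddings of all complexes of dimension at most $(r-1)k$ in~$\R^{rk}$, and from these a counterexample in dimension $rk+1$. The second step is a brief constraint argument, due to Gromov \cite[Sect.\,2.9c]{Gromov} and found independently in~\cite{BFZ14}. The difficulty lies in the first step, which combines a theorem of \"Ozaydin~\cite{Oz} with the ``$r$-fold Whitney trick'' of Mabillard \& Wagner~\cite{MW}.

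The simplest proof of the first step that we know of is the one by Avvakumov, Mabillard, Skopenkov \& Wagner~\cite{AMSW}, which also covers $k=2$; see Skopenkov's survey~\cite{Sk}. It has three stages. First one finds an equivariant map from the deleted product to a sphere, for which there are short arguments in \cite[Sect.\,3.2]{Sk} and~\cite{AKS}. Then obstruction theory and finger moves give a map whose $r$-fold intersection numbers vanish. Finally, $r$-fold points of opposite signs are cancelled by repeated surgery on intersections and a Whitney trick. Recent work such as~\cite{BFS} follows this route as well.

Here we replace all three stages by a direct construction. We keep a generic \emph{affine} map $g\colon K\to\R^{rk-1}$ fixed, and look only for a last coordinate $h\colon K\to\R$. The set where $r$ disjoint faces meet under $g$ has dimension at most $r-1$, and over its $(r-1)$-simplices $K$ has exactly $r$ sheets. Separating these sheets by $h$ means mapping the simplex to $\R^r$ minus the diagonal, a space homotopy equivalent to~$S^{r-2}$. So we have to make one degree vanish for each such simplex. We can do this because the numbers $\binom r1,\dots,\binom r{r-1}$ have no common factor.

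Section~\ref{sec:lifting} sets up the lifting problem and Section~\ref{sec:ingredients} solves it. Section~\ref{sec:counter} deduces both theorems of~\cite{BFZ}, for all $k\ge2$, and Section~\ref{sec:affine} lowers the dimension to~$2r$. We use only textbook facts: triangulations of unions of polytopes, parametric transversality, the mapping degree with Hopf's theorem, and Tietze's extension theorem.

Several ideas in the proof have precedents. For $r=2$, lifting generic maps to embeddings is an established subject. In particular, Akhmetiev \& Melikhov \cite[Sect.\,2]{AM} point out that for an immersion without triple points an equivariant map on the double point set gives a lift at once. The use of coprime orbit sizes goes back to \"Ozaydin. The particular orbits below, of sizes~$\binom rj$, were used to build equivariant self-maps of spheres by Avvakumov \& Karasev~\cite{AK}, Avvakumov \& Kudrya~\cite{AKu}, and Avvakumov, Karasev \& Skopenkov~\cite{AKS}. Step~2 in the proof of Theorem~\ref{thm:lift} is a one-coordinate form of the finger moves of van Kampen and of~\cite{MW}. What appears to be new is that counterexamples arise as lifts of affine maps, so that no geometric cancellation is needed.

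\section{Lifting, sheet by sheet}\label{sec:lifting}

Throughout, $r\ge6$ is an integer that is not a prime power, and $D\subset\R^r$ is the line of vectors with all coordinates equal. Simplicial complexes are finite, and are viewed as subcomplexes of a standard simplex $\Delta_N\subset\R^{N+1}$.

Let $g\colon K\to\R^e$ be affine and injective on every face. Choose a triangulation $T$ of $g(K)$ in which each of the finitely many polytopes $g(\sigma)$, $\sigma\in K$, is a subcomplex \cite[Chap.\,2]{RS}. A \emph{sheet} over a simplex $\rho\in T$ is a map of the form
\[
s=(g|_\sigma)^{-1}|_\rho\colon\ \rho\longrightarrow K,\qquad\text{where }\sigma\in K\text{ and }\rho\subseteq g(\sigma).
\]
The simplices $s(\rho)$ form a subdivision $K'$ of~$K$. A sheet is determined by its image, on which it is inverse to~$g$. Hence for $z$ in the relative interior of $\rho$, the assignment $s\mapsto s(z)$ is a bijection from the sheets over $\rho$ to~$g^{-1}(z)$.

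A \emph{Tverberg set} over $\rho$ is a set $I=\{s_1,\dots,s_r\}$ of $r$ sheets over $\rho$ whose images lie in pairwise disjoint faces of~$K$. Its restriction to a face of $\rho$ is again a Tverberg set. For a real function $h$ defined on these images we put
\[
h_I=(h\circ s_1,\dots,h\circ s_r)\colon\ \rho\longrightarrow\R^r .
\]
Since $I$ has no preferred order, $h_I$ is defined only up to a permutation of the coordinates.

\begin{lemma}\label{lem:sheets}
If $h\colon K\to\R$ is continuous and $h_I$ avoids $D$ for every Tverberg set~$I$, then $(g,h)\colon K\to\R^{e+1}$ is an almost $r$-embedding.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_r$ lie in pairwise disjoint faces, with $g(x_1)=\dots=g(x_r)=z$, and let $\rho\in T$ contain $z$ in its relative interior. The sheets over $\rho$ through the $x_i$ form a Tverberg set~$I$, so $(h(x_1),\dots,h(x_r))=h_I(z)\notin D$.
\end{proof}

We will find such an $h$ for the following class of maps.

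\begin{definition}\label{def:thin}
A map $g\colon K\to\R^e$ is \emph{thin} if it is affine and injective on every face, and if for all pairwise disjoint faces $\sigma_1,\dots,\sigma_r$ the polytope $Z=g(\sigma_1)\cap\dots\cap g(\sigma_r)$ satisfies:
\begin{enumerate}[(i)]
\item $\dim Z\le r-1$;
\item the points of $Z$ with more than $r$ preimages in $K$ lie in finitely many polytopes of dimension at most $r-2$.
\end{enumerate}
\end{definition}

By (i), a thin map has no Tverberg set over a simplex of dimension $r$ or more. By (ii), it has \emph{at most one Tverberg set over each $(r-1)$-simplex}, since two would give every interior point of that simplex more than $r$ preimages.

\section{Three Elementary Ingredients}\label{sec:ingredients}

\noindent
\textbf{Ingredient 1: Generic affine maps are thin.}
This is a dimension count. Since the faces involved may share vertices, we justify it by two small lemmas.

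\begin{lemma}\label{lem:generic}
Let $P\subset(\R^{N+1})^m$ be a convex polytope. For almost every linear map $\gamma\colon\R^{N+1}\to\R^e$ the following holds: If the polytope
\[
Q=\{(x_1,\dots,x_m)\in P:\gamma(x_1)=\dots=\gamma(x_m)\}
\]
contains a linearly independent tuple, then $\dim Q\le\dim P-(m-1)e$.
\end{lemma}

\begin{proof}
The linearly independent tuples form an open subset $U$ of the affine hull of~$P$. Put
\[
\Phi(\gamma,x)=\big(\gamma(x_2-x_1),\dots,\gamma(x_m-x_1)\big)\in\R^{(m-1)e}.
\]
For fixed $x\in U$ this is linear and surjective in~$\gamma$, so $\Phi$ is a submersion at all $(\gamma,x)$ with $x\in U$. By parametric transversality \cite[Chap.\,2, \S3]{GP}, for almost every $\gamma$ the origin is a regular value of $\Phi(\gamma,\cdot)|_U$. The map $\Phi(\gamma,\cdot)$ is affine on the affine hull of~$P$. So if it has a zero in $U$, then it is surjective, and its zero set, which contains~$Q$, has codimension $(m-1)e$.
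\end{proof}

\begin{lemma}\label{lem:independent}
Let $g\colon K\to\R^e$ be injective on every face. Let $x_1,\dots,x_r$ be points from pairwise disjoint faces with the same image under~$g$, and let $y\in K\setminus\{x_1,\dots,x_r\}$. Then $x_1,\dots,x_r,y$ are linearly independent.
\end{lemma}

\begin{proof}
The $x_i$ are independent, as their supports are disjoint. Suppose that $y=\sum\lambda_ix_i$. Comparing coordinates gives $\lambda_i\ge0$ and $\sum\lambda_i=1$. Since $y$ is none of the $x_i$, two of the coefficients are positive. The two corresponding points then lie in the minimal face of $K$ containing~$y$, so $g$ is not injective on that face.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $k\ge2$, and let $K\subseteq\Delta_N$ have dimension at most $(r-1)k$. Then almost every linear map $g\colon\R^{N+1}\to\R^{rk-1}$ is thin on~$K$.
\end{lemma}

\begin{proof}
As $(r-1)k\le rk-1$, almost every $g$ is injective on all faces. Almost every $g$ also satisfies Lemma~\ref{lem:generic} for all products $P$ of $r$ or $r+1$ faces of~$K$. Let $\sigma_1,\dots,\sigma_r$ and $Z$ be as in Definition~\ref{def:thin}, with $Z\neq\emptyset$.

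For $P=\sigma_1\times\dots\times\sigma_r$ all tuples are independent, and $Z$ is the image of $Q$ under $x\mapsto g(x_1)$. Thus
\[
\dim Z\le r(r-1)k-(r-1)(rk-1)=r-1.
\]
By Lemma~\ref{lem:independent}, a point of $Z$ with more than $r$ preimages comes from an independent tuple in the polytope $Q$ that belongs to $P=\sigma_1\times\dots\times\sigma_r\times\sigma$, for some face~$\sigma$. Each of the finitely many polytopes $Q$ that arise in this way has dimension at most
\[
(r+1)(r-1)k-r(rk-1)=r-k\le r-2.\qedhere
\]
\end{proof}

\smallskip\noindent
\textbf{Ingredient 2: Degrees can be counted symmetrically.}
The degree of a map to a sphere can be read off over any one point. We need a count that treats all $r$ coordinates alike, so we use a symmetric set of points with integer weights of sum~$1$.

There are integers $a_1,\dots,a_{r-1}$ with
\begin{equation}\label{eq:bezout}
\sum_{j=1}^{r-1}a_j\binom rj=1 .
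\end{equation}
Indeed, given a prime $p$, write $r=p^b\ell$ with $p\nmid\ell$. Then $p^b<r$, and $(1+t)^r\equiv(1+t^{p^b})^\ell$ shows that $\binom r{p^b}\equiv\ell\not\equiv0\pmod p$. So no prime divides all these binomial coefficients. For $r=6$ one may take $6+15-20=1$. This is the only place where we use that $r$ is not a prime power.

Let $S\cong S^{r-2}$ be the unit sphere of $D^\perp$, with a fixed orientation. Orthogonal projection followed by normalization is a homotopy equivalence $\nu\colon\R^r\setminus D\to S$ that commutes with permutations of the coordinates. For a nonempty proper subset $J\subset\{1,\dots,r\}$ with indicator vector $\one_J$, let $v_J=\nu(\one_J)$. The preimage $\nu^{-1}(v_J)$ lies in the $2$-dimensional plane $L_J=D+\R\one_J$.

Let $\rho$ be an oriented $(r-2)$-simplex. Call a continuous map $\varphi\colon\rho\to\R^r\setminus D$ \emph{admissible} if $\varphi(\partial\rho)$ avoids all the planes~$L_J$. Then $\nu\varphi$ has a degree $\deg_J\varphi$ over each point $v_J$, namely the image of the fundamental class under
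\[
(\nu\varphi)_*\colon H_{r-2}(\rho,\partial\rho)\longrightarrow H_{r-2}(S,S\setminus\{v_J\})\cong H_{r-2}(S)=\Z .
\]
We define the \emph{weight} of $\varphi$ as
\[
w(\varphi)=\sum_J a_{|J|}\deg_J\varphi .
\]

Recall how a sphere $\alpha\colon S\to M$ is added to a map $\varphi\colon\rho\to M$ when $M$ is path-connected. Pinch off a small ball in the interior of $\rho$ to obtain $\rho\vee S$. Map $\rho$ by~$\varphi$, and map $S$ by a map homotopic to $\alpha$ that has the correct value at the wedge point. We write $\varphi\#\alpha$ for any map obtained in this way. It agrees with $\varphi$ on~$\partial\rho$, and its relative homology class is $[\varphi]+[\alpha]$.

\begin{lemma}\label{lem:weight}
The weight of admissible maps has the following properties.
\begin{enumerate}[\rm(a)]
\item Permuting the coordinates of $\varphi$, or reversing the orientation of~$\rho$, changes $w(\varphi)$ at most by a sign.
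\item For every continuous $\alpha\colon S\to\R^r\setminus D$ we have $w(\varphi\#\alpha)=w(\varphi)+\deg(\nu\alpha)$.
\item Let $\tau$ be an $(r-1)$-simplex, and let $\varphi\colon\partial\tau\to\R^r\setminus D$ be admissible of weight $0$ on every facet. Then $\varphi$ extends to a continuous map $\tau\to\R^r\setminus D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A permutation $\pi$ acts on $S$ with some degree $\varepsilon=\pm1$, and it sends $v_J$ to $v_{\pi(J)}$. Hence $\deg_{\pi(J)}(\pi\varphi)=\varepsilon\deg_J\varphi$. As $|\pi(J)|=|J|$, we get $w(\pi\varphi)=\varepsilon\, w(\varphi)$. Reversing the orientation of $\rho$ negates every $\deg_J\varphi$.

(b) Every $\deg_J$ increases by $\deg(\nu\alpha)$, and $\sum_Ja_{|J|}=1$ by~\eqref{eq:bezout}.

(c) Give the facets $\rho$ of $\tau$ the boundary orientation. Computing the degree of $\nu\varphi\colon\partial\tau\to S$ over $v_J$ gives $\deg(\nu\varphi)=\sum_\rho\deg_J(\varphi|_\rho)$ for every~$J$. Multiply by $a_{|J|}$ and sum over $J$ to get
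\[
\deg(\nu\varphi)=\sum_\rho w(\varphi|_\rho)=0 .
\]
By Hopf's theorem, a map $S^{r-2}\to S^{r-2}$ of degree $0$ is null-homotopic \cite[Cor.\,4.25]{Hatcher}. Since $\nu$ is a homotopy equivalence, $\varphi$ is null-homotopic too, and so it extends.
\end{proof}

\smallskip\noindent
\textbf{Ingredient 3: Thin maps lift to almost \emph{r}-embeddings.}
We now build the last coordinate, skeleton by skeleton.

\begin{theorem}\label{thm:lift}
Let $r\ge6$ not be a prime power. For every thin map $g\colon K\to\R^e$ there is a continuous function $h\colon K\to\R$ such that $(g,h)$ is an almost $r$-embedding.
\end{theorem}

\begin{proof}
Take $T$ and $K'$ as in Section~\ref{sec:lifting}.

\emph{Step 1: A generic start.}
Choose generic values for $h$ at the vertices of~$K'$, and extend affinely over the simplices of dimension at most $r-2$. Let $I$ be a Tverberg set over a simplex $\rho$ of dimension $j\le r-2$. No two sheets in $I$ share a vertex, so $h_I(\rho)$ is the convex hull of $j+1$ generic points of~$\R^r$. It avoids the line $D$, because $j+1<r$. If $j\le r-3$ it also avoids the planes $L_J$, because $j+2<r$. In particular, $h_I$ is admissible whenever $j=r-2$.

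\emph{Step 2: Making all weights zero.}
Fix an oriented $(r-2)$-simplex $\rho\in T$. Let $s_1,\dots,s_q$ be all the sheets over~$\rho$, and put
\[
H=(h\circ s_1,\dots,h\circ s_q)\colon\ \rho\longrightarrow\R^q .
\]
For each Tverberg set $I$ over $\rho$ we have $h_I=p_I\circ H$ for a coordinate projection $p_I\colon\R^q\to\R^r$. The linear subspaces $D_I=p_I^{-1}(D)$ are distinct, and all have codimension $r-1\ge2$. So their complement $M=\R^q\setminus\bigcup_ID_I$ is path-connected. By Step~1, $H$ maps into~$M$.

Given $I$, choose a point $c\in D_I$ that lies in no other $D_{I'}$, and a ball $B$ around $c$ that meets no other~$D_{I'}$. Let $\iota\colon\R^r\to\R^q$ be the inclusion of the coordinates in~$I$. For small $\delta>0$ the sphere
\[
\beta\colon S\longrightarrow B\cap M,\qquad \beta(u)=c+\delta\,\iota(u),
\]
satisfies $\nu p_I\beta=\mathrm{id}_S$. For $I'\ne I$ the map $\nu p_{I'}\beta$ factors through $B$, and so has degree~$0$. Let $\alpha\colon S\to M$ be $\beta$ precomposed with a self-map of $S$ of degree $-w(h_I)$, and replace $H$ by $H\#\alpha\colon\rho\to M$. By Lemma~\ref{lem:weight}(b) this makes $w(h_I)=0$, and leaves $w(h_{I'})$ unchanged for $I'\neq I$.

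Do this for each Tverberg set over $\rho$ in turn, and use the $q$ coordinates of the resulting map to redefine $h$ on $s_1(\rho),\dots,s_q(\rho)$. These are distinct simplices of~$K'$, and nothing has changed on their boundaries. So $h$ is still well defined and continuous, and it is unchanged over all other simplices of dimension at most $r-2$. Treat every $(r-2)$-simplex of $T$ in this way. Then all the maps $h_I$ defined so far avoid~$D$, and those over $(r-2)$-simplices are admissible of weight~$0$. By Lemma~\ref{lem:weight}(a), this holds for every order of the sheets and for either orientation.

\emph{Step 3: Filling in.}
Let $I=\{s_1,\dots,s_r\}$ be a Tverberg set over an $(r-1)$-simplex~$\tau$. The map $h_I$ is already defined on~$\partial\tau$, and it is admissible of weight $0$ on every facet. By Lemma~\ref{lem:weight}(c) it extends to a map $\tau\to\R^r\setminus D$. Use the $r$ coordinates of this extension to define $h$ on $s_1(\tau),\dots,s_r(\tau)$. Since $g$ is thin, $I$ is the only Tverberg set over~$\tau$, so no simplex of $K'$ receives two definitions.

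There are no Tverberg sets over simplices of higher dimension. Thus $h$ is now defined and continuous on a subcomplex of $K'$ that contains the sheets of all Tverberg sets, and every $h_I$ avoids~$D$. Extend $h$ to $K$ by Tietze's theorem and apply Lemma~\ref{lem:sheets}.
\end{proof}

\section{The Counterexamples}\label{sec:counter}

We obtain the two main results of~\cite{BFZ}. They are stated there for $k\ge3$; the case $k=2$ is due to~\cite{AMSW}. The first one says that the Generalized Van Kampen--Flores Theorem has no extension beyond prime powers.

\begin{theorem}\label{thm:vkf}
Let $r\ge6$ not be a prime power, and let $k\ge2$. Every finite simplicial complex $K$ of dimension at most $(r-1)k$ has an almost $r$-embedding $f\colon K\to\R^{rk}$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:thin} gives a thin map $K\to\R^{rk-1}$, and Theorem~\ref{thm:lift} lifts it.
\end{proof}

The second one follows by the constraint argument of \cite{Gromov,BFZ14,Frick}, which we include for completeness.

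\begin{theorem}\label{thm:main}
Let $r\ge6$ not be a prime power, let $k\ge2$, and put $N=(r-1)(rk+2)$. Then $\Delta_N$ has an almost $r$-embedding $F\colon\Delta_N\to\R^{rk+1}$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:vkf} to the $(r-1)k$-skeleton $K$ of~$\Delta_N$, extend the resulting map $f$ continuously to~$\Delta_N$, and set $F(x)=(f(x),\dist(x,K))$. Suppose that $F(x_1)=\dots=F(x_r)$ for points with pairwise disjoint supports. A point outside $K$ has at least $(r-1)k+2$ vertices in its support. Since
\[
r\big((r-1)k+2\big)=N+2
\]
exceeds the number of vertices of $\Delta_N$, some $x_i$ lies in~$K$. The last coordinate of $F$ then forces all the $x_i$ into~$K$, which contradicts the choice of~$f$.
\end{proof}

\section{How close to affine can a counterexample be?}\label{sec:affine}

By Tverberg's theorem~\cite{Tverberg}, no counterexample is affine. We show that one non-affine coordinate is enough, and at the same time save one dimension. For this we replace the distance function by the projection that underlies the prismatic maps of Mabillard \& Wagner. Without the assertion on affine coordinates, the result appears in~\cite{MW} for $k\ge3$ and in \cite[Rem.\,3.1(a)]{AMSW} for $k=2$.

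\begin{theorem}\label{thm:affine}
Let $r\ge6$ not be a prime power, let $k\ge2$, and put $N=(r-1)(rk+1)$. Then there is an almost $r$-embedding $\Delta_N\to\R^{rk}$ whose first $rk-1$ coordinates are affine.
\end{theorem}

\begin{proof}
Let $n=(r-1)k$, so that $N+1=r(n+1)$. Color the vertices of $\Delta_N$ with $n+1$ colors, using each color $r$ times. Let $\chi\colon\Delta_N\to\R^n$ be the affine map that sends the vertices of color $j$ to the $j$-th vertex of an $n$-simplex. Let $K$ consist of the faces in which no color is repeated. Then $\chi$ is injective on every face of~$K$.

Put $g=(\chi,\gamma)\colon\Delta_N\to\R^n\times\R^{k-1}=\R^{rk-1}$, where $\gamma$ is a generic linear map. For faces $\sigma_1,\dots,\sigma_m$ of~$K$, the polytope
\[
P=\{x\in\sigma_1\times\dots\times\sigma_m:\chi(x_1)=\dots=\chi(x_m)\}
\]
has dimension at most~$n$, as $x\mapsto\chi(x_1)$ is injective on it. Repeat the proof of Lemma~\ref{lem:thin}, now applying Lemma~\ref{lem:generic} to $\gamma$ and these polytopes. The bounds for $m=r$ and $m=r+1$ become
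\[
n-(r-1)(k-1)=r-1\qquad\text{and}\qquad n-r(k-1)=r-k\le r-2 .
\]
So $g|_K$ is thin. Take $h\colon K\to\R$ from Theorem~\ref{thm:lift} and extend it continuously to~$\Delta_N$.

Suppose that $x_1,\dots,x_r\in\Delta_N$ have pairwise disjoint supports and the same image under $(g,h)$. Since $\chi(x_1)=\dots=\chi(x_r)$, a color that occurs in one support occurs in all $r$ of them. There are only $r$ vertices of that color, so it occurs exactly once in each. Hence all the $x_i$ lie in~$K$, which contradicts the choice of~$h$.
\end{proof}

For $r=6$ and $k=2$ this is a counterexample $\Delta_{65}\to\R^{12}$ with eleven affine coordinates.

The method stops at $k=2$. For $k=1$, several Tverberg sets over one $(r-1)$-simplex may share a sheet, and the extensions in Step~3 can no longer be chosen independently. We close with the question this leaves. A positive answer would refute the case $d=r$ of \cite[Conj.\,5.5]{BFZ}.

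\begin{question}
Does Theorem~\ref{thm:affine} hold for $k=1$?
\end{question}

\end{document}
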